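\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Commuting row isometries]{The structure and hyper-reflexivity\\ of commuting row isometries}
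\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitely many commuting row isometries, each of length at least two. Suppose that they are of Cuntz type or, more generally, that they have a doubly commuting extension. We prove that the weak*-closed algebra they generate is hyper-reflexive, and that it is either a von Neumann algebra or has a wandering vector. We also determine its structure: it is block triangular, and each column is a tensor product of non-commutative analytic Toeplitz algebras with a slice of a von Neumann algebra. This carries the main theorems on free semigroup algebras to every finite rank.

The corresponding statement for higher rank graphs is false. We construct a Cuntz type representation of a single vertex $3$-graph whose weak-operator-closed algebra is not reflexive.
\end{abstract}

\subjclass[2020]{Primary 47L80; Secondary 47L55, 47A15, 47L45}
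\maketitle

\section{Introduction}

A \emph{row isometry} of length $n$ is a tuple $S=[S_1\ S_2\ \cdots]$ of $n$ isometries with orthogonal ranges. It is of \emph{Cuntz type} if $\sum_aS_aS_a^*=I$. Row isometries $S^{(1)},\dots,S^{(k)}$ \emph{commute} if $S^{(i)}_a$ commutes with $S^{(j)}_b$ whenever $i\ne j$. They \emph{doubly commute} if it also commutes with the adjoint of $S^{(j)}_b$. We call a commuting family \emph{extendible} if it is the restriction of a doubly commuting family to an invariant subspace. Commuting rows of Cuntz type always doubly commute, so every representation of a tensor product $\mathcal O_{n_1}\otimes\dots\otimes\mathcal O_{n_k}$ of Cuntz algebras gives an example.

The weak-operator-closed algebra of a single row is a free semigroup algebra, in the terminology of Davidson and Pitts \cite{DP}. The model is the non-commutative analytic Toeplitz algebra $\cL_n$ of the left regular representation. Davidson, Katsoulis and Pitts \cite{DKP} showed that every free semigroup algebra is assembled from a slice of a von Neumann algebra and a copy of $\cL_n$, and Read \cite{Read} showed that the second piece can be absent. Kennedy \cite{K1} proved that a free semigroup algebra which is not self-adjoint has a wandering vector, and deduced that all of them are reflexive. He then proved in \cite{K2} that for $n\ge2$ every absolutely continuous row generates a copy of $\cL_n$, as conjectured in \cite{DLP}. Fuller and Kennedy \cite{FK} established hyper-reflexivity. Much of this theory has been extended to directed graphs \cite{DDL}.

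Far less is known in higher rank. For rows of length one there is Bercovici's theorem \cite{B1} that commuting isometries, which are always extendible, generate a reflexive algebra. For longer rows, reflexivity is known for left regular representations \cite{KP,FK}, where the commutant is large. The closest result about arbitrary representations is due to Fuller and Yang \cite{FY}. They found a $3\times3$ triangular form for the algebras of single vertex $2$-graphs, and characterized the self-adjoint ones. To our knowledge, reflexivity was open already for two commuting rows of Cuntz type.

The problem does not reduce to rank one, because the algebra need not be a tensor product. Two commuting rows can each generate a copy of $\cL_2$, while together they generate an algebra with a non-zero self-adjoint part (Example \ref{ex:mix}).

In this paper we settle the problem for extendible families. Let $\cS$ be the unital weak*-closed algebra generated by an extendible family of $k$ rows, of lengths $n_i$ with $2\le n_i\le\infty$. We prove the following.
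\begin{enumerate}
\item The algebra $\cS$ is hyper-reflexive, with constant at most $5\cdot2^{k/2}$. In particular, it is reflexive and weak-operator-closed (Theorem \ref{thm:hyper}).
\item It has one column for each set $G$ of rows. This column is the tensor product of the algebras $\cL_{n_i}$, $i\notin G$, with a slice of the von Neumann algebra generated by the rows in $G$ (Theorem \ref{thm:structure}).
\item Either $\cS$ is a von Neumann algebra, or it has a vector which is wandering for one of the rows relative to the whole algebra (Theorem \ref{thm:dichotomy}).
\item If the family is absolutely continuous, then $\cS$ is a copy of $\cL_{n_1}\wot\cdots\wot\cL_{n_k}$, and its hyper-reflexivity constant is at most $3$ (Corollary \ref{cor:ac}).
\end{enumerate}
For $k=1$ this recovers the theorems quoted above from \cite{K1,K2,FK}, which are not used in the proofs.

One might expect the same for every single vertex $k$-graph, where the rows commute only up to a permutation of the indices. We show that this fails. There is a Cuntz type representation of a $3$-graph whose weak-operator-closed algebra is not reflexive (Theorem \ref{thm:graph}).

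Like \cite{K1}, we use dual algebra methods. The arguments there pass through operators that intertwine the left regular representation with the given one, and through the factorization of Toeplitz operators. We have no such intertwiners in higher rank, and work directly with ideals of the algebra instead. Three earlier ideas are essential. The first is the structure projection of \cite{DKP}, which was adapted to $2$-graphs in \cite{FY}. The second is the use in \cite{K1} of long words with no self-overlap to make a vector almost wandering. The third is Bercovici's use of the Dirichlet kernel \cite{B2}, which appears in \cite{K1} in a form due to Davidson. In those papers the kernel is evaluated at an isometry in the commutant. Here the commutant may be trivial, so we evaluate a kernel at the generators themselves, and compare the outcome with the left regular representation (Lemma \ref{lem:transfer}).

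\section{Preliminaries}

Hilbert spaces are separable, and generated algebras are unital. From now on every row has length at least two, possibly infinite.

Let $\Lambda$ be a finite set, and let $(S^{(i)})_{i\in\Lambda}$ be commuting rows of lengths $n_i$. Write $\bF_\Lambda^+=\prod_{i\in\Lambda}\bF^+_{n_i}$ for the product of the corresponding free semigroups. Its elements $w=(w_i)$ will also be called words. Put $|w|=\sum|w_i|$ and $S_w=\prod_iS^{(i)}_{w_i}$. For $F\subset\Lambda$ we regard $\bF_F^+$ as a subset of $\bF^+_\Lambda$. The left regular representation $L_u\xi_w=\xi_{uw}$ acts on $\cF_\Lambda=\ell^2(\bF_\Lambda^+)$. It generates the weak*-closed algebra $\cL_\Lambda$, which is the tensor product of the algebras $\cL_{n_i}$. We set $\cL_\varnothing=\mathbb C$.

If $X$ commutes with a row $T$ of Cuntz type, then $T_a^*X=\sum_bT_a^*XT_bT_b^*=XT_a^*$. This is why commuting rows of Cuntz type doubly commute.

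It will be important to allow coefficients.

\begin{defn}
A \emph{system} on $\cH$ consists of a doubly commuting family $(S^{(i)})_{i\in\Lambda}$ and a von Neumann algebra $\cN$ which commutes with it. A \emph{monomial} is an operator $S_wb$ with $b\in\cN$. We write $\cL_\Lambda(\cN)=\cL_\Lambda\wot\cN$.
\end{defn}

A \emph{polynomial} is a finite sum $X=\sum L_w\otimes X_w$ with $X_w\in\cN$, and we put $X(S)=\sum S_wX_w$. The C*-algebra of the left regular row of length $n$ is nuclear, and is universal for rows of that length \cite{Cu}. Hence
\begin{equation}\label{eq:vn}
\|X(S)\|\le\|X\|
\end{equation}
for all polynomials, and for matrices of polynomials.

Conversely, suppose that commuting rows satisfy \eqref{eq:vn} for all matrices of scalar polynomials. By Arveson's dilation theorem \cite{Ar}, they are the compression of a doubly commuting family to a subspace. The compressions are isometries, so this subspace is invariant. Thus the extendible families are exactly those which satisfy the complete von Neumann inequality.

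Every $X\in\cL_\Lambda(\cN)$ is determined by its Fourier series $\sum L_w\otimes X_w$, and the coefficient maps are weak*-continuous. The map which discards all terms containing a letter from a prescribed set is completely contractive. Indeed, it is the compression to a smaller Fock space, followed by an ampliation. Combining this with Ces\`aro summation as in \cite{DP}, we see that $X$ is a weak* limit of polynomials of norm at most $\|X\|$. Let $\cL^{>m}$ denote the set of $X$ such that $X_w=0$ for $|w|\le m$. For every weak*-continuous functional $\omega$,
\begin{equation}\label{eq:decay}
\lim_{m\to\infty}\|\omega|_{\cL^{>m}}\|=0,
\end{equation}
because a bounded sequence whose $m$-th term lies in $\cL^{>m}$ converges weak* to zero.

For a weak*-closed subspace $\cV$, let $\cE_i\cV$ be the weak*-closed span of the operators $S^{(i)}_aA$ with $A\in\cV$. An operator $Y$ lies in $\cE_i\cV$ exactly when its range is contained in that of the row $S^{(i)}$ and $S_a^{(i)*}Y\in\cV$ for all $a$. The operations $\cE_i$ commute, and we write $\cE_F=\prod_{i\in F}\cE_i$.

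For a system and $F\subset\Lambda$, let $\cA_F$ and $\cM_F$ be the weak*-closed algebra and the von Neumann algebra generated by $\cN$ and the rows in $F$. The next lemma follows \cite{DKP,FY}.

\begin{lem}\label{lem:proj}
For each non-empty $F\subset\Lambda$ there is a projection $q_F\in\cA_F$ such that
\[
\bigcap_m\cE_F^m\cA_F=\cM_Fq_F.
\]
The range of $q_F^\perp$ is invariant for $\cA_\Lambda$, and the projections $q_F$ commute with one another.
\end{lem}
\begin{proof}
The space $\cE_F^m\cA_F$ is the weak*-closed span of the monomials in $\cA_F$ with $|w_i|\ge m$ for all $i\in F$. It is a two-sided ideal of $\cA_F$, and left multiplication by $S_a^{(i)*}$ maps it into $\cE_F^{m-1}\cA_F$ for $i\in F$. The intersection is therefore a weak*-closed left ideal of $\cM_F$, and so has the form $\cM_Fq_F$.

Since it is a right ideal of $\cA_F$, we have $q_FAq_F^\perp=0$ for $A\in\cA_F$. The remaining rows commute with $q_F$. Finally, the range of $q_F^\perp$ reduces every self-adjoint element of $\cA_\Lambda$.
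\end{proof}

We call $q_F$ the \emph{structure projection} of $F$.

For a weak*-closed algebra $\cV$, write $[x\otimes y]$ for the functional $A\mapsto\ip{Ax}{y}$ on $\cV$. A weak*-continuous functional of norm less than $c$ on a weak*-closed subspace is given by vectors $\xi,\eta$ in the infinite ampliation with $\|\xi\|\|\eta\|<c$. Put
\[
r_\cV(T)=\sup\{\|P^\perp TP\|:P\text{ an invariant projection for }\cV\}.
\]
The algebra is \emph{reflexive} if $r_\cV(T)=0$ implies $T\in\cV$. It is \emph{hyper-reflexive} with constant at most $c$ if $\operatorname{dist}(T,\cV)\le c\,r_\cV(T)$ for all $T$.

\begin{defn}\label{def:X}
The algebra $\cV$ has \emph{property $\cX_{0,1}$} if the following holds for every weak*-continuous functional $\pi$ with $\|\pi\|\le1$. Given finitely many vectors $h$ and $\epsilon>0$, there are vectors $x,y$ of norm at most one such that
\[
\|\pi-[x\otimes y]\|<\epsilon,\qquad\|[x\otimes h]\|<\epsilon,\qquad\|[h\otimes y]\|<\epsilon
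\]
for each of the given $h$.
\end{defn}

We use three known facts.
\begin{itemize}
\item If $\cV$ has property $\cX_{0,1}$, then every weak*-continuous functional on $\cV$ has the form $[x\otimes y]$ \cite{BFP}.
\item If $\cV$ has property $\cX_{0,1}$, then it is hyper-reflexive with constant at most $3$ \cite{B2}.
\item An injective von Neumann algebra is hyper-reflexive with constant at most $4$ \cite{Ch}.
\end{itemize}
The hyper-reflexivity of all von Neumann algebras was recently announced in \cite{OA}, but we need only the injective case.

\section{Absolute Continuity}

Fix a system on $\cH$. A closed subspace will be called invariant if it is invariant for $\cN$ and for all of the rows.

\begin{defn}
An invariant subspace $\cK$ is \emph{absolutely continuous} for $F\subset\Lambda$ if the map $X\mapsto X(S)|_\cK$ extends from polynomials to a weak*-continuous map $\sigma:\cL_F(\cN)\to\cB(\cK)$. If $F=\Lambda$, we simply say that $\cK$ is absolutely continuous.
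\end{defn}

By \eqref{eq:vn}, $\sigma$ is a completely contractive homomorphism. Absolute continuity passes to invariant subspaces and to ampliations. We say that $\cK$ is \emph{faithful} if $\cN$ acts faithfully on it. This can always be arranged by cutting the system down by a central projection of $\cN$.

The aim of this section is to show that the structure projections are the only obstruction to absolute continuity. For a given $F$, let $v_m\in\bF_F^+$ be the word all of whose components are $1^m2$.

\begin{lem}\label{lem:words}
Let $s,u\in\bF_F^+$ with $|u|\le m$. Then $S_{uv_m}^*S_{sv_m}=I$ if $s=u$. Otherwise it is either $0$, or $S_t$ for a word $t$ with $|t|>m$, and it is $0$ if $|s|\le m$. The alternative which occurs, and the word $t$, depend only on $s$, $u$ and $m$.
\end{lem}
\begin{proof}
It suffices to consider one row. The product is non-zero only if one of the words $u1^m2$ and $s1^m2$ is a prefix of the other. Suppose that it is a proper prefix, and let $d$ be the difference of the lengths. The shorter word ends in $2$, while the $m$ letters before the last letter of the longer word are all $1$. Hence $d>m$. Since $|u|\le m$, the longer word is $s1^m2$, and the product is $S_t$ with $|t|=d=|s|-|u|$.
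\end{proof}

For a finitely supported vector $\xi=\sum\xi_u\otimes x_u$ in $\cF_F\otimes\cK$, put
\[
U_m\xi=\sum_uS_{uv_m}x_u\in\cK.
\]

\begin{lem}\label{lem:flat}
Let $\cK$ be absolutely continuous for $F\neq\varnothing$, let $\xi,\eta\in\cF_F\otimes\cK$ be finitely supported, and let $h\in\cK$. Then $\|U_m\xi\|=\|\xi\|$ for large $m$, and
\[
\ip{\sigma(X)U_m\xi}{U_m\eta}\to\ip{X\xi}{\eta},\qquad\ip{\sigma(X)U_m\xi}{h}\to0,
\]
uniformly for $X$ in the unit ball of $\cL_F(\cN)$.
\end{lem}
\begin{proof}
The first assertion is immediate from Lemma \ref{lem:words}. Suppose that $|u|,|u'|\le m$. Let $b=X_w$ if $u'=wu$, and let $b=0$ if there is no such $w$. Then $\ip{X(\xi_u\otimes x)}{\xi_{u'}\otimes y}=\ip{bx}{y}$. By Lemma \ref{lem:words}, first for polynomials and then by weak* continuity,
\[
L_{u'v_m}^*XL_{uv_m}=I\otimes b+Y
\]
with $Y\in\cL^{>m}$ and $\|Y\|\le2\|X\|$, and
\[
\ip{\sigma(X)S_{uv_m}x}{S_{u'v_m}y}=\ip{bx}{y}+\ip{\sigma(Y)x}{y}.
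\]
Also $XL_{uv_m}\in\cL^{>m}$. Both limits now follow from \eqref{eq:decay}.
\end{proof}

The next lemma says that an absolutely continuous functional calculus does not lose norm, even modulo one of the other rows. It is false for rows of length one.

\begin{lem}\label{lem:closed}
Let $\cK$ be absolutely continuous for $F$, and let $\cV$ be the weak* closure of $\cA_\Lambda|_\cK$. Let $\cI$ be either $0$, or $\cE_i\cV$ for some $i\notin F$. Suppose that the only $b\in\cN$ with $b|_\cK\in\cI$ is $b=0$. Then the map
\[
\cL_F(\cN)\to\cV/\cI,\qquad X\mapsto\sigma(X)+\cI,
\]
is completely isometric. Hence it is a weak* homeomorphism onto a weak*-closed subspace.
\end{lem}
\begin{proof}
Choose a dense sequence of weak*-continuous functionals on $\cV$ which annihilate $\cI$, and write them as $[x_l\otimes y_l]$ with $x_l,y_l\in\cK\otimes\ell^2$. Put
\[
\cW=\bigoplus_l\big(\overline{\cV x_l}\ominus\overline{\cI x_l}\big),
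\]
regarded as a subspace of an ampliation of $\cK$. It reduces $\cN$, and $\cI\cW\perp\cW$ because $\cI$ is an ideal. If $b\in\cN$ vanishes on $\cW$, then $bx_l\in\overline{\cI x_l}$, so $\ip{bx_l}{y_l}=0$ for every $l$. Thus $b|_\cK\in\cI$, and $b=0$. Therefore $\cL_F(\cN)$ acts completely isometrically on $\cF_F\otimes\cW$.

Let $\xi,\eta\in\cF_F\otimes\cW$ be finitely supported unit vectors, and let $m$ be large. If $A$ is a monomial in $\cE_i\cV$, then by Lemma \ref{lem:words} each $S_{u'v_m}^*AS_{uv_m}$ is zero or is again such a monomial. Here we use $i\notin F$. So the functional $[U_m\xi\otimes U_m\eta]$ annihilates $\cI$. By Lemma \ref{lem:flat}, or trivially if $F$ is empty,
\[
|\ip{X\xi}{\eta}|=\lim_m|\ip{\sigma(X)U_m\xi}{U_m\eta}|\le\|\sigma(X)+\cI\|.
\]
The same argument applies to matrices. The last assertion follows from the Krein--Smulian theorem.
\end{proof}

Taking $F=\Lambda$ and $\cI=0$ gives the following.

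\begin{cor}\label{cor:iso}
If $\cK$ is faithful and absolutely continuous, then $\sigma$ is a completely isometric isomorphism and a weak* homeomorphism of $\cL_\Lambda(\cN)$ onto the weak* closure of $\cA_\Lambda|_\cK$.
\end{cor}

\begin{thm}\label{thm:ac}
Let $Q$ be the product of the projections $q_F^\perp$ over all non-empty $F\subset\Lambda$. Then $Q\cH$ is the largest absolutely continuous subspace.
\end{thm}
\begin{proof}
By Corollary \ref{cor:iso}, the restriction of $q_F$ to an absolutely continuous subspace has no non-zero Fourier coefficient, and so vanishes. It remains to show that $\cK=Q\cH$ is absolutely continuous. We use induction on $|\Lambda|$, the empty case being trivial.

By Lemma \ref{lem:proj}, $\cK$ is invariant, and by induction it is absolutely continuous for every proper subset of $\Lambda$. We may suppose that it is faithful. Since $Q\in\cA_\Lambda$, the algebra $\cV=\cA_\Lambda|_\cK$ can be identified with $\cA_\Lambda Q$, and it is weak*-closed. Since $q_\Lambda Q=0$,
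\begin{equation}\label{eq:pure}
\bigcap_m\cE_\Lambda^m\cV=0.
\end{equation}

For $i\in\Lambda$, the set of $b\in\cN$ with $b|_\cK\in\cE_i\cV$ is a weak*-closed ideal. Write it as $\cN f_i^\perp$ for a central projection $f_i$. Apply Lemma \ref{lem:closed} to the system cut down by $f_i$, with $F=\Lambda\setminus\{i\}$. The resulting map of $\cL_F(\cN f_i)$ into $\cV/\cE_i\cV$ has weak*-dense range, so it is onto. Inverting it gives a weak*-continuous map $\Phi_i:\cV\to\cL_F(\cN f_i)$ with
\[
\Phi_i(S_wb)=\begin{cases}L_w\otimes bf_i&\text{if }w_i=\varnothing,\\0&\text{otherwise,}\end{cases}
\qquad A-\sigma\Phi_i(A)\in\cE_i\cV.
\]
Let $c_i(A)$ be the constant term of $\Phi_i(A)$. Then $c_i$ annihilates $\cE_j\cV$ for every $j$. Since $f_j^\perp|_\cK\in\cE_j\cV$, we get $f_j^\perp f_i=c_i(f_j^\perp)=0$. Thus all of the $f_i$ are equal, say to $f$. Now $\cV f^\perp\subset\cE_i(\cV f^\perp)$ for every $i$, so $\cV f^\perp=0$ by \eqref{eq:pure}. Hence $f=I$.

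Define weak*-continuous maps of $\cV$ into itself by
\[
B_{i,a}(A)=S_a^{(i)*}(A-\sigma\Phi_i(A)).
\]
On a monomial $S_wb$, the map $B_{i,a}$ deletes the first letter of $w_i$ if that letter is $a$, and gives zero otherwise. Moreover,
\begin{equation}\label{eq:expand}
A=\sigma\Phi_i(A)+\sum_aS^{(i)}_aB_{i,a}(A).
\end{equation}
Composing these maps with $c_i$, we obtain for each word $w$ a weak*-continuous map $\gamma_w:\cV\to\cN$ such that $\gamma_w(S_ub)=\delta_{uw}b$.

Let $\mathcal Z$ be the common kernel of the $\gamma_w$. By checking on monomials, we see that each Fourier coefficient of $\Phi_i$ is one of the $\gamma_w$, and so is each $\gamma_wB_{i,a}$. Hence $\Phi_i(\mathcal Z)=0$ and $B_{i,a}(\mathcal Z)\subset\mathcal Z$. By \eqref{eq:expand}, $\mathcal Z\subset\cE_i\mathcal Z$ for every $i$. So $\mathcal Z=0$ by \eqref{eq:pure}.

Finally, let $X\in\cL_\Lambda(\cN)$, and choose polynomials $X_l\to X$ with $\|X_l\|\le\|X\|$. By \eqref{eq:vn}, the sequence $X_l(S)|_\cK$ has a weak* cluster point $A$, and $\gamma_w(A)=X_w$ for all $w$. This determines $A$, so $X\mapsto A$ is a linear contraction. The maps $\gamma_w$ separate points, and hence determine the weak* topology on the unit ball of $\cV$. Therefore $X\mapsto A$ is weak*-continuous on the unit ball, and so it is weak*-continuous.
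\end{proof}

The following example shows that all of the subsets $F$ are needed.

\begin{example}\label{ex:mix}
Let $[R_1\ R_2]$ be a row of Cuntz type on $\cH_0$ such that $R_1$ fixes a unit vector $x_0$. Let $U$ be multiplication by $z$ on $L^2(\mathbb T)$, and put
\[
S^{(1)}_a=U\otimes R_a\otimes I,\qquad S^{(2)}_a=U^*\otimes I\otimes R_a.
\]
For either row, the images of a unit vector $z^j\otimes x$ under all words are orthonormal, and these vectors span the space. So each row is absolutely continuous, and $q_{\{1\}}=q_{\{2\}}=0$. But $S^{(1)}_1S^{(2)}_1$ fixes $1\otimes x_0\otimes x_0$, so the pair is not absolutely continuous. By Theorem \ref{thm:ac}, $q_{\{1,2\}}\ne0$.
\end{example}

\section{The Factorization of Linear Functionals}

Throughout this section $\Lambda$ is non-empty, and $\cK\subset\cH$ is a faithful absolutely continuous subspace. We identify the algebra $\cV=\sigma(\cL_\Lambda(\cN))$ on $\cK$ with $\cL_\Lambda(\cN)$. Our goal is to show that $\cV$ has property $\cX_{0,1}$.

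The norm of a weak*-continuous functional on $\cV$ can be computed on polynomials. A polynomial $A$ acts on all of $\cH$. We use the same letter for this operator, while $\|A\|$ always denotes the norm in $\cL_\Lambda(\cN)$. We also use the system on
\[
\cH'=\cF_\Lambda\otimes\cH\otimes\ell^2,
\]
in which the rows act on the first factor and $\cN$ acts on the second. The whole of $\cH'$ is faithful and absolutely continuous. We use the same symbols for the corresponding operators on $\cH$ and on $\cH'$.

Lemma \ref{lem:flat} provides the first two of the three estimates in Definition \ref{def:X}. The third fails for those vectors, since $\|[h\otimes S_{v_m}h]\|=\|h\|^2$. We will repair this by inserting an operator to the right of $S_{v_m}$.

For an integer $M\ge1$ and a tuple $N=(N_i)_{i\in\Lambda}$ of positive integers, put
\[
V_i=(S_1^{(i)})^{N_i},\qquad D_i=I+V_i+\dots+V_i^{M-1},\qquad C_i=\kappa^{-1}D_i^2,\qquad C=\prod_{i\in\Lambda}C_i.
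\]
Here $\kappa^2=(2M^3+M)/3$, so that $\kappa$ is the $H^2$ norm of $(1+z+\dots+z^{M-1})^2$. Note that $M/\kappa\to0$. Fix an ordering of $\Lambda$. Limits and upper limits in $N$ will be iterated, with the last coordinate tending to infinity first.

\begin{lem}\label{lem:orth}
Let $g$ be a scalar polynomial in commuting variables indexed by $\Lambda$, with $H^2$ norm $\|g\|_2$. For $x,y\in\cK$,
\[
\lim_N\ \sup_{b\in\cN,\ \|b\|\le1}\big|\ip{b\,g(V)x}{g(V)y}-\|g\|_2^2\ip{bx}{y}\big|=0.
\]
In particular, $\lim_N\|Cx\|=\|x\|$.
\end{lem}
\begin{proof}
It suffices to show that $\ip{bV^\alpha x}{V^\beta y}\to0$ uniformly in $b$, for distinct multi-indices $\alpha$ and $\beta$. Let $j$ be the last index at which they differ. Since $\cN$ is self-adjoint, we may suppose that $\alpha_j>\beta_j$. The later factors cancel, leaving $\ip{bV_j^{\alpha_j-\beta_j}x'}{y'}$, where $x',y'\in\cK$ do not depend on $N_j$. Now apply \eqref{eq:decay}.
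\end{proof}

The next lemma is the main estimate. In general, the functional $[h\otimes S_px]$ is not determined by $[h\otimes x]$, because the words shorter than $p$ contribute terms which involve adjoints. The lemma says that $C$ suppresses these terms.

\begin{lem}\label{lem:transfer}
Let $h,x\in\cK$ and $\xi,\eta\in\cH'$. Suppose that $[h\otimes x]$ and $[\xi\otimes\eta]$ agree on $\cE_i\cV$ for some $i$. Then for all $u,w\in\bF_\Lambda^+$,
\[
\lim_{M\to\infty}\limsup_N\limsup_{m\to\infty}
\big\|[h\otimes S_{uv_mw}Cx]-[\xi\otimes S_{uv_mw}C\eta]\big\|=0.
\]
\end{lem}
\begin{proof}
Write $p=uv_mw$. For $j\in\Lambda$, let $\Pi_j$ be the map on polynomials which retains the terms whose $j$-th word is a prefix of one of the infinite words $u_j111\cdots$ and $p_j111\cdots$, and discards the others. We claim that there is a constant $c$, depending only on $u$ and $w$, such that $\|\Pi_j\|\le c$ and
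\begin{equation}\label{eq:claim}
\limsup_N\limsup_m\sup_{\|A\|\le1}|\ip{\Pi_j(A)h}{S_pCx}|\le c\,\frac M\kappa\,\|h\|\|x\|.
\end{equation}

Assume this for the moment. It then holds equally for $\xi$ and $\eta$ in $\cH'$. The maps $\Pi_j$ commute, and
\[
A=A'+\sum_j\Pi_j\prod_{l<j}(\mathrm{id}-\Pi_l)(A),\qquad A'=\prod_j(\mathrm{id}-\Pi_j)(A).
\]
The contribution of the sum over $j$ to each of the two functionals is controlled by \eqref{eq:claim}. In a term of $A'$, the $j$-th word is never a prefix of $p_j111\cdots$. Hence $C^*S_p^*A'$ is a polynomial in $\cE_i\cV$, and it is the same polynomial whether it is computed on $\cH$ or on $\cH'$. So the two functionals agree at $A'$, and the lemma follows.

We now prove the claim. Write $T$ for the $j$-th row, and drop the index $j$ from the words, so that $p=u1^m2w$. Expand $A=\sum_tT_tA_t$, where the $A_t$ are polynomials in $\cN$ and the other rows. Then $\|A_t\|\le\|A\|$. For a word $t$, put
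\[
A^t=\sum_sT_sA_{ts},\qquad A^{[t]}=\sum_{l\ge0}T_1^lA_{t1^l}.
\]
We obtain $A^t$ from $A$ by removing the $|t|$ terms indexed by the proper prefixes of $t$, and multiplying on the left by $T_t^*$. We obtain $A^{[t]}$ from $A^t$ by discarding letters. Hence
\[
\|A^{[t]}\|\le\|A^t\|\le(|t|+1)\|A\|.
\]
Since $A^{u1^m2}=T_{1^m2}^*(A^u-A^{[u]})$, it follows that
\[
\|A^{[p]}\|\le2(|u|+1)(|w|+1)\|A\|
\]
for every $m$. Now $\Pi_j(A)$ is the sum of $T_uA^{[u]}$, $T_pA^{[p]}$ and $|u|+|w|$ single terms $T_tA_t$. This bounds $\|\Pi_j\|$ independently of $m$.

By double commutation,
\begin{align*}
T_p^*\Pi_j(A)h={}&\sum_{u=ts,\ s\ne\varnothing}A_tT_{s1^m2w}^*h+\sum_{l=0}^mA_{u1^{m-l}}T_{1^l2w}^*h\\
&+\sum_{w=ts,\ s\ne\varnothing}A_{u1^m2t}T_s^*h+A^{[p]}h.
\end{align*}
For fixed $s$, the isometries $T_{s1^m2}$ have orthogonal ranges as $m$ varies. So the first sum tends to zero as $m\to\infty$, uniformly for $\|A\|\le1$.

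Write the rest of the right side as $Xh^\sharp$. Here $h^\sharp\in\cH\otimes\ell^2$ is the column of vectors $T_s^*h$, where $s$ runs over the suffixes of $w$ (including $\varnothing$) and the words $1^l2w$ with $l\ge0$. It is independent of $m$ and $A$, and $\|h^\sharp\|^2\le(|w|+2)\|h\|^2$. The entries of the row $X$ are polynomials in $T_1$, $\cN$ and the other rows. The row $(A_{u1^l})_l$ consists of the Taylor coefficients of $A^{[u]}$, so its norm is at most $\|A^{[u]}\|$. By \eqref{eq:vn}, $\|X\|\le c'\|A\|$ with $c'$ depending only on $u$ and $w$.

Let $\Theta$ be the projection onto the set of $y\in\cH$ such that $T_1^ly\to0$ weakly. Its range contains $\cK$ and $\ker T_1^*$, and is invariant for every operator which commutes with $T_1$. It is also invariant for $T_1^*$, since $T_1T_1^*y-y\in\ker T_1^*$. Hence $\Theta$ commutes with the entries of $X$.

We have $S_pCx=T_pC_jx'$, where $x'\in\cK$ is obtained from $\prod_{l\ne j}C_lx$ by applying an isometry which commutes with $T_1$. Since $D_j^*V_j^{M-1}=D_j$, and the entries of $X$ commute with $V_j$,
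\[
\ip{Xh^\sharp}{D_j^2x'}=\ip{V_j^{M-1}X\Theta h^\sharp}{D_jV_j^{M-1}D_jx'}=\ip{XD_j\Theta h^\sharp}{V_j^{M-1}D_jx'}.
\]
Therefore
\[
|\ip{Xh^\sharp}{C_jx'}|\le\kappa^{-1}c'\|A\|\,\|D_j\Theta h^\sharp\|\,\Big\|D_j\prod_{l\ne j}C_lx\Big\|.
\]
The last two factors do not depend on $m$. Their limits in $N$ are $M^{1/2}\|\Theta h^\sharp\|$, by the definition of $\Theta$, and $M^{1/2}\|x\|$, by Lemma \ref{lem:orth}. This proves \eqref{eq:claim}.
\end{proof}

\begin{thm}\label{thm:X}
The algebra $\cV$ has property $\cX_{0,1}$.
\end{thm}
\begin{proof}
Let $\cX$ be the set of functionals $\pi$ which satisfy the condition in Definition \ref{def:X}. By rescaling, the condition is unchanged if we allow $x$ and $y$ to have norm at most $1+\epsilon$. The set $\cX$ is closed and balanced.

It is also convex. Given $\pi_1,\pi_2\in\cX$, first choose $x_1,y_1$ for $\pi_1$. Then choose $x_2,y_2$ for $\pi_2$, with $x_1$ and $y_1$ added to the list of vectors $h$. Since $I\in\cV$, the numbers $\ip{x_2}{x_1}$ and $\ip{y_1}{y_2}$ are small. So the vectors $t^{1/2}x_1+(1-t)^{1/2}x_2$ and $t^{1/2}y_1+(1-t)^{1/2}y_2$ serve for $t\pi_1+(1-t)\pi_2$. By the Hahn--Banach theorem, it now suffices to show that $\cX$ norms $\cV$.

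Fix $i\in\Lambda$, and write $T=S^{(i)}$. The subspace $\cW=\cK\ominus\bigoplus_aT_a\cK$ reduces $\cN$. Let $e$ be the central projection of $\cN$ such that $\cN e^\perp$ is the kernel of the action on $\cW$. Then $e^\perp\cK=\bigoplus_aT_ae^\perp\cK$, so $e^\perp\cK$ reduces $T$, and $T$ is of Cuntz type on it. The action of $\cN$ on $\cK_0=\cW\oplus e^\perp\cK$ is faithful. Hence $\cV$ is normed by the functionals $\pi(A)=\ip{A\alpha}{\beta}$, where
\[
\alpha=\sum_u\xi_u\otimes x_u,\qquad\beta=\sum_u\xi_u\otimes y_u
\]
are finitely supported unit vectors in $\cF_\Lambda\otimes\cK_0$. We show that each such $\pi$ lies in $\cX$.

Let finitely many vectors $h\in\cK$ and $\delta>0$ be given. By \eqref{eq:decay}, choose $r\ge1$ so that each of the finitely many functionals $[h\otimes e^\perp y_u]$ has norm less than $\delta$ on $\cE_i^r\cV$. Next choose a finite set $\Omega$ of words of length $r$ in the $i$-th row such that the projection
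\[
R=e+\sum_{w\in\Omega}T_wT_w^*e^\perp
\]
satisfies $\|(I\otimes R)\alpha-\alpha\|<\delta$. Define $Z:\cK_0\to\cK$ and vectors $x,y\in\cK$ by
\[
Z=Ce+\sum_{w\in\Omega}T_wCT_w^*e^\perp,\qquad x=U_m(I\otimes Z)\alpha,\qquad y=U_m(I\otimes Z)\beta.
\]
They depend on $M$, $N$ and $m$, which will be chosen in that order.

By Lemma \ref{lem:orth}, for $x',y'\in\cK_0$ we have $\lim_N\ip{bZx'}{Zy'}=\ip{bRx'}{y'}$, uniformly over the unit ball of $\cN$. The number $\ip{A(I\otimes Z)\alpha}{(I\otimes Z)\beta}$ is a fixed finite sum of such expressions, in which the $b$ are Fourier coefficients of $A$. Combining this with Lemma \ref{lem:flat} gives, for every $M$,
\begin{gather*}
\limsup_N\limsup_m\max(\|x\|,\|y\|)\le1,\qquad\lim_m\|[x\otimes h]\|=0,\\
\limsup_N\limsup_m\|\pi-[x\otimes y]\|\le\delta.
\end{gather*}

It remains to estimate $[h\otimes y]=\sum_u[h\otimes S_{uv_m}Zy_u]$. Fix $h$ and $u$. Since $ey_u\in\cW$, the functional $[h\otimes ey_u]$ vanishes on $\cE_i\cV$. By Lemma \ref{lem:transfer} with $\xi=\eta=0$,
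\[
\lim_M\limsup_N\limsup_m\|[h\otimes S_{uv_m}Cey_u]\|=0.
\]
By the choice of $r$, there are $\xi,\eta\in\cH'$ with $\|\xi\|\|\eta\|<\delta$ such that $[h\otimes e^\perp y_u]$ agrees with $[\xi\otimes\eta]$ on $\cE_i^r\cV$. For $w\in\Omega$ it follows that $[h\otimes T_w^*e^\perp y_u]=[\xi\otimes T_w^*\eta]$ on all of $\cV$. We apply Lemma \ref{lem:transfer} to each $w\in\Omega$, and then Lemma \ref{lem:orth} in $\cH'$. This gives
\begin{align*}
\limsup_M\limsup_N\limsup_m\|[h\otimes S_{uv_m}Zy_u]\|
&\le\limsup_M\limsup_N\|\xi\|\Big\|\sum_{w\in\Omega}T_wCT_w^*\eta\Big\|\\
&\le\|\xi\|\|\eta\|<\delta.
\end{align*}
The number of words $u$ does not depend on $\delta$. Since $\delta$ was arbitrary, $\pi\in\cX$.
\end{proof}

\begin{cor}\label{cor:wand}
The algebra $\cV$ is hyper-reflexive with constant at most $3$. If $\cK\neq0$, then there is a unit vector $z\in\cK$ such that $\ip{S_wbz}{z}=0$ for all $b\in\cN$ and all $w\ne\varnothing$.
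\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{thm:X} and Bercovici's theorem. For the second we argue as in \cite{K1}. Let $\cV_0$ be the ideal of elements with constant term zero, and let $\psi$ be a normal state on $\cN$. The functional $A\mapsto\psi(A_\varnothing)$ has the form $[x\otimes y]$. Then $y\perp\cV_0x$ and $\ip xy=1$, so there is a unit vector $z$ in $\overline{\cV x}\ominus\overline{\cV_0x}$. Since $\cV_0z\subset\overline{\cV_0x}$, this vector has the required property.
\end{proof}

Such a vector $z$ is wandering, in the usual sense, for each of the rows.

\section{Wandering Vectors and Hyper-reflexivity}

For the rest of the paper $\Lambda=\{1,\dots,k\}$. In this section $S^{(1)},\dots,S^{(k)}$ is an extendible family on $\cH$, and $\cS$ is the weak*-closed algebra it generates.

Fix a doubly commuting extension to a space $\widetilde\cH\supset\cH$, and regard it as a system with scalar coefficients. Let $\cA_G$ and $\cM_G$ be its algebras, and write $\cA=\cA_\Lambda$. Denote its structure projections by $p_G$, and put $p_\varnothing=I$. Thus $\cM_Gp_G\subset\cA$ for every $G$. Define
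\[
P_G=p_G\prod_{F\not\subset G}p_F^\perp,\qquad\cK_G=\overline{\operatorname{span}}\,\cA P_G\cH\subset\cH.
\]
Since $P_G\in\cA$, it restricts to a projection in $\cS$, which we also denote by $P_G$. We write $G^c=\Lambda\setminus G$.

\begin{thm}\label{thm:structure}
The projections $P_G$, $G\subset\Lambda$, are pairwise orthogonal with sum $I$, and $P_F\cS P_G=0$ unless $F\subset G$. For each $G$ the following hold.
\begin{enumerate}
\item The subspace $\cK_G$ reduces the rows in $G$. Let $\cN_G=\cM_G|_{\cK_G}$ be the von Neumann algebra which they generate on it.
\item The weak*-closed algebra $\cV_G$ on $\cK_G$ generated by $\cN_G$ and the other rows is canonically completely isometrically isomorphic, and weak* homeomorphic, to $\cL_{G^c}\wot\cN_G$.
\item We have $\cS P_G=\cV_GP_G$, and this space corresponds to $\cL_{G^c}\wot\cN_Gp_G$.
\end{enumerate}
\end{thm}
\begin{proof}
For every $m$, the product $p_Fp_G$ lies in $\cE^m_{F\cup G}\cA_{F\cup G}$. Hence $p_Fp_G\le p_{F\cup G}$. Let $e$ be a minimal projection in the finite dimensional abelian algebra generated by the $p_G$. The sets $G$ with $e\le p_G$ are closed under unions, so there is a largest one, and $e\le P_G$ for this $G$. Thus the $P_G$ cover the identity.

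If $F\not\subset G$, then $P_F\le p_F$ and $P_G\le p_F^\perp$. This shows that the $P_G$ are orthogonal. The range of $p_F^\perp$ is invariant, so $p_F$ vanishes on $\cK_G$. It follows that $P_F\cS P_G=0$, and that $P_G$ agrees with $p_G$ on $\cK_G$.

Fix $G$, and consider the system on $\widetilde\cH$ which consists of the rows in $G^c$, with coefficient algebra $\cM_G$. Let $\cA^G$ be its weak*-closed algebra, and let $q_F$, $\varnothing\ne F\subset G^c$, be its structure projections. We have $\cA\subset\cA^G$, and $\cA^Gp_G\subset\cA$ because $\cM_Gp_G\subset\cA$. Hence
\begin{equation}\label{eq:column}
\cA^GP_G=\cA P_G.
\end{equation}
In particular $\cK_G$ is invariant for $\cA^G$, which proves (1).

For every $m$, the projection $q_F$ is a weak* limit of sums of operators $S_wb$ with $b\in\cM_G$, $w\in\bF_F^+$ and $|w_i|\ge m$ for $i\in F$. Also $bp_G\in\cE_G^m\cA_G$. So $q_Fp_G$ lies in $\cE_{F\cup G}^m\cA_{F\cup G}$ for every $m$, and therefore $q_Fp_G=q_Fp_Gp_{F\cup G}$. Since $p_{F\cup G}P_G=0$, we conclude that $q_FP_G=0$. By Theorem \ref{thm:ac}, $\cK_G$ is absolutely continuous for this system. Now (2) follows from Corollary \ref{cor:iso}.

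Finally, $\cS|_{\cK_G}\subset\cV_G$, so $\cS P_G\subset\cV_GP_G$. The reverse inclusion follows from \eqref{eq:column}, since $\cA^G|_{\cK_G}$ is weak*-dense in $\cV_G$. On $\cK_G$ the projection $P_G=p_G$ belongs to $\cN_G$, and its range is $P_G\cH$. This gives (3).
\end{proof}

\begin{thm}\label{thm:dichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item The algebra $\cS$ is a von Neumann algebra.
\item There are a unit vector $z\in\cH$ and an index $i$ such that $z\perp S^{(i)}_a\cS z$ for every $a$.
\end{enumerate}
\end{thm}
\begin{proof}
If $P_\Lambda=I$ on $\cH$, then $\cS=\cN_\Lambda$. Otherwise $\cK_G\ne0$ for some $G\ne\Lambda$. Corollary \ref{cor:wand}, applied to $\cV_G$, then gives (2) for any $i\notin G$.

If (2) holds, then the closure of $(\cE_i\cS)z$ is an invariant subspace which contains $S_1^{(i)}z$ but not $z$. It is not reducing, so (1) fails.
\end{proof}

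\begin{thm}\label{thm:hyper}
The algebra $\cS$ is hyper-reflexive with constant at most $5\cdot2^{k/2}$. In particular, it is reflexive and closed in the weak operator topology.
\end{thm}
\begin{proof}
Each $\cV_G$ is hyper-reflexive with constant at most $4$. For $G\ne\Lambda$ this is Corollary \ref{cor:wand}. The algebra $\cV_\Lambda$ is the von Neumann algebra generated by a nuclear C*-algebra, so it is injective.

Let $T\in\cB(\cH)$ and $r=r_\cS(T)$. Let $E_G$ be the projection onto $\cK_G$, and put $T_G=E_GTP_G|_{\cK_G}$. Every invariant subspace of $\cV_G$ is invariant for $\cS$, and in particular for $P_G$. So $r_{\cV_G}(T_G)\le r$, and there is $B_G\in\cV_G$ with $\|T_G-B_G\|\le4r$. Since $\cK_G$ is invariant for $\cS$, we also have $\|E_G^\perp TP_G\|\le r$. Therefore
\[
\|TP_G-B_GP_G\|^2\le17r^2.
\]
By Theorem \ref{thm:structure}, $B=\sum_GB_GP_G$ belongs to $\cS$. The $2^k$ projections $P_G$ are orthogonal with sum $I$, so $\|T-B\|^2\le17\cdot2^kr^2$.
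\end{proof}

We also obtain the higher rank form of the conjecture of Davidson, Li and Pitts \cite{DLP}.

\begin{cor}\label{cor:ac}
Let $S^{(1)},\dots,S^{(k)}$ be commuting rows. Suppose that $L_w\mapsto S_w$ extends to a weak*-continuous complete contraction on $\cL_{n_1}\wot\cdots\wot\cL_{n_k}$. Then this map is a completely isometric isomorphism and a weak* homeomorphism onto $\cS$. The algebra $\cS$ has property $\cX_{0,1}$, and is hyper-reflexive with constant at most $3$. Moreover, there is a unit vector $z$ with $\ip{S_wz}{z}=0$ for all $w\neq\varnothing$.
\end{cor}
\begin{proof}
The family satisfies the complete von Neumann inequality, so it is extendible, and $\cH$ is an absolutely continuous subspace for the extension. Apply Corollary \ref{cor:iso}, Theorem \ref{thm:X} and Corollary \ref{cor:wand}.
\end{proof}

\section{Higher Rank Graphs}

A single vertex $k$-graph \cite{KuP} is a semigroup with $k$ families of generators, subject to relations
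\[
e^{(i)}_ae^{(j)}_b=e^{(j)}_{b'}e^{(i)}_{a'},\qquad i<j,
\]
where each map $(a,b)\mapsto(a',b')$ is a bijection. One requires that every element can be written in only one way with the families in increasing order. Commuting rows correspond to the case in which all of these bijections are the identity. A representation is of Cuntz type if each family is represented by a row of Cuntz type.

Anoussis, Katavolos and Todorov \cite{AKT} found two isometries which commute up to a scalar and generate a non-reflexive algebra. We will use a unitary variant of their example. The scalar will be absorbed by a version of Read's row which has a projective symmetry.

Let $\Gamma=\mathbb Z_2\times\mathbb Z_2$. Let $\Sigma_g$, $g\in\Gamma$, be the $2\times2$ identity matrix and the three Pauli matrices. Then $\Sigma_g\Sigma_h=\varepsilon(g,h)\Sigma_h\Sigma_g$, where $\varepsilon$ is a symmetric non-degenerate bicharacter with values $\pm1$. We index rows of length four by $\Gamma$.

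\begin{lem}\label{lem:generic}
There is a row $(R_h)_{h\in\Gamma}$ of Cuntz type with the following properties.
\begin{enumerate}
\item There is no non-zero bounded operator $X$ with $XL_h=R_hX$ for all $h$.
\item Only the scalars commute with all of the $R_h$.
\item For $g\ne0$, there is no non-zero $Z$ with $ZR_h=\varepsilon(g,h)R_hZ$ for all $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Give the set of such rows on a fixed infinite dimensional space the strong* topology. If $R^0$ is one of them, then the others are the rows $UR^0$ with $U$ unitary, so this is a Polish space. Since $\mathcal O_4$ is simple, Voiculescu's theorem \cite{V} shows that every unitary equivalence class is dense.

Each of the three properties defines a $G_\delta$ set. Indeed, its failure is witnessed by a contraction which satisfies an intertwining relation, and at which one of countably many weak-operator-continuous functionals has modulus at least $1/l$ for some $l$. For a fixed relation, functional and $l$, the rows with such a witness form a closed set, by weak compactness of the unit ball. The properties are unitarily invariant. So by Baire's theorem, it suffices to give an example of each one separately.

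By Read's theorem \cite{Read,Da}, some row of length four generates the algebra of all operators as a weak*-closed algebra. It is of Cuntz type and satisfies (2). If $X\ne0$ were as in (1), then it would have dense range. Bounded polynomial approximation would then show that the row is absolutely continuous, contradicting Corollary \ref{cor:iso}.

For (3), take the representation given by the Cuntz state with a unit vector $x_0$ such that $R_h^*x_0=x_0/2$ for all $h$. The vectors $R_wx_0$ span the space. If $Z$ is as in (3), then $R_h^*Z=\varepsilon(g,h)ZR_h^*$, and so
\[
\ip{Zx_0}{x_0}=\sum_h\ip{R_h^*Zx_0}{R_h^*x_0}=\tfrac14\sum_h\varepsilon(g,h)\ip{Zx_0}{x_0}=0.
\]
Hence $\ip{Zx_0}{R_wx_0}=0$ for all $w$. Thus $Zx_0=0$, and $Z=0$.
\end{proof}

\begin{lem}\label{lem:pauli}
There are a row $(T_h)_{h\in\Gamma}$ of Cuntz type on a space $\cK$, and anticommuting unitaries $Y_1,Y_2$ on $\cK$, with the following properties. The row generates $\cB(\cK)$ as a weak*-closed algebra, and $Y_jT_h=T_{h+g_j}Y_j$, where $g_1,g_2$ are the standard generators of $\Gamma$.
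\end{lem}
\begin{proof}
Take $R$ from Lemma \ref{lem:generic}, and put $R'_h=R_h\otimes\Sigma_h$. This is a row of Cuntz type. If $\sum_gZ_g\otimes\Sigma_g$ commutes with it, then $Z_gR_h=\varepsilon(g,h)R_hZ_g$. So its commutant is trivial, by (2) and (3).

Suppose that $x=x_1\otimes e_1+x_2\otimes e_2$ is a wandering vector for $R'$. Products of Pauli matrices are unitary, so Bessel's inequality gives
\[
\sum_w\sum_{l=1}^2|\ip{R_wx_l}{y}|^2=\sum_w\sum_{j=1}^2|\ip{R'_wx}{y\otimes e_j}|^2\le2\|y\|^2
\]
for all $y$. Then the maps $\xi_w\mapsto R_wx_l$ are bounded, contrary to (1). By Theorem \ref{thm:dichotomy} with $k=1$, the row $R'$ generates a von Neumann algebra, which must consist of all operators.

Now put $T_h=\frac12\sum_l\varepsilon(h,l)R'_l$ and $Y_j=I\otimes\Sigma_{g_j}$. The row $T$ is of Cuntz type and has the same linear span as $R'$. The required relations follow from $Y_jR'_lY_j^*=\varepsilon(g_j,l)R'_l$.
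\end{proof}

\begin{thm}\label{thm:graph}
There is a single vertex $3$-graph, with four generators in each family, which has a Cuntz type representation whose weak-operator-closed algebra is not reflexive.
\end{thm}
\begin{proof}
On $L^2(\mathbb T)$, let $U$ be multiplication by $z$, and let $(Vf)(z)=f(-z)$. The unitaries $U$ and $UV$ anticommute. Hence the unitaries $W_1=U\otimes Y_1$ and $W_2=UV\otimes Y_2$ on $L^2(\mathbb T)\otimes\cK$ commute. Define three rows of Cuntz type by
\[
A_h=I\otimes T_h,\qquad B_h=W_1A_h,\qquad C_h=W_2A_h.
\]
They satisfy
\[
A_hB_l=B_{h+g_1}A_l,\qquad A_hC_l=C_{h+g_2}A_l,\qquad B_hC_l=C_{h+g_1+g_2}B_l.
\]
Distinct words with the families in increasing order give distinct operators. Indeed, words with the same degrees have orthogonal ranges, and the degrees are detected by conjugating with the rotations of $\mathbb T$ and by the action on the first tensor factor. More directly, the only condition to be checked is that the two ways of reordering a product $C_aB_bA_c$ agree \cite{KuP,KP}, and this holds because the isometries $A_hB_lC_m$ have orthogonal ranges. So the relations define a $3$-graph.

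Let $\cS$ be the weak-operator-closed algebra generated by the three rows. It contains $I\otimes\cB(\cK)$. Hence it contains $W_1$ and $W_2$, and therefore $U\otimes I$ and $UV\otimes I$. So every invariant subspace has the form $\cH_0\otimes\cK$, where $\cH_0$ is invariant for $U$ and $UV$.

We claim that $\cH_0$ is invariant for $V$. This is clear if $U\cH_0=\cH_0$. Otherwise, by the Beurling--Helson theorem, $\cH_0=\varphi H^2$ for a unimodular function $\varphi$. Invariance under $UV$ means that
\[
\theta(z)=z\varphi(-z)/\varphi(z)
\]
is inner. Since $\theta(z)\theta(-z)=-z^2$, the function $\theta$ is a constant multiple of $z$. So $V\varphi$ is a constant multiple of $\varphi$, and $V\cH_0=\cH_0$. This proves the claim, and shows that $r_\cS(V\otimes I)=0$.

Fix a unit vector $x\in\cK$, and define
\[
\omega(X)=\ip{X(1\otimes x)}{1\otimes x}-\ip{X(z\otimes x)}{z\otimes x}.
\]
A word in the generators either belongs to $I\otimes\cB(\cK)$, or raises the degree in $z$ by a fixed positive amount. In both cases $\omega$ vanishes on it. So $\omega$ annihilates $\cS$. But $\omega(V\otimes I)=2$, and hence $V\otimes I\notin\cS$.
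\end{proof}

\section{Concluding Remarks}

Theorems \ref{thm:hyper} and \ref{thm:graph} show that reflexivity holds for all Cuntz type representations of finite products of non-commutative free semigroups, but not for those of all higher rank graphs. We end with four questions which our methods do not answer.

\begin{enumerate}
\item Can the constant in Theorem \ref{thm:hyper} be taken independent of $k$?
\item Is Theorem \ref{thm:hyper} true for commuting rows which are not extendible?
\item Is the weak-operator-closed algebra still reflexive if some of the rows have length one?
\item Does every representation of a single vertex $2$-graph by row isometries generate a reflexive weak-operator-closed algebra?
\end{enumerate}

By Corollary \ref{cor:ac}, the answer to (1) is affirmative in the absolutely continuous case. In general, the factor $2^{k/2}$ comes only from estimating the columns separately.

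The basic example for (2) is the pair formed by the left and right regular rows on Fock space. They agree on the vacuum vector $\xi$. If $S$ and $T$ were a doubly commuting extension, then $T_2S_1^*\xi=S_1^*S_2\xi=0$, and so $\xi=S_1^*T_1\xi=T_1S_1^*\xi=0$. Thus this pair is not extendible.

An affirmative answer to (3) would contain both our theorem on reflexivity and that of Bercovici \cite{B1}. The obstacle is Lemma \ref{lem:closed}, which depends on the words $1^m2$.

Finally, the construction in Theorem \ref{thm:graph} uses one row to produce the self-adjoint part, and two more to carry the anticommuting unitaries. It therefore says nothing about (4).

\end{document}
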